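\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\kernel}{\mathsf{N}}
\newcommand{\range}{\mathsf{R}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Spaces}{\mathscr{X}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
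\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Bisectoriality suffices for the $H^{\infty}$-calculus]{Bisectoriality suffices for the $H^{\infty}$-calculus\\ of first-order systems in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a first-order constant-coefficient differential operator of constant rank, and let $A$ be a bounded matrix function. We show that if, for a single $p\in(1,\infty)$, the operator $AD$ is bisectorial in $L^p$ and $A$ is coercive on the range of $D$, then $AD$ has a bounded $H^\infty$-calculus of the same angle in $L^q$ for all $q$ near $p$. This removes the $R$-boundedness hypothesis from theorems of Hyt\"onen--McIntosh and Auscher--Stahlhut, and nothing is assumed in $L^2$. The exponents satisfying the hypotheses always form an open interval, and every interval $(p_0,p_1)$ with $1<p_0<p_1<\infty$ occurs. The proof rests on a factorization of the resolvent and also works with Muckenhoupt weights.
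\end{abstract}

\maketitle

\section{Introduction}

For $\omega\in[0,\pi/2)$, let $S_\omega$ be the closed double sector of half-angle $\omega$ around the real axis. A closed operator $\mathcal{A}$ in a Banach space $X$ is \emph{bisectorial} of angle $\omega$ if, for each $\omega'\in(\omega,\pi/2)$, the resolvents $(I+\tau\mathcal{A})^{-1}$, $\tau\notin S_{\omega'}$, exist and are uniformly bounded. Let $H_0^\infty(S_{\omega''})$ consist of the bounded holomorphic functions in the interior of $S_{\omega''}$ with power decay at $0$ and $\infty$. We say that $\mathcal{A}$ has a \emph{bounded $H^\infty$-calculus} of angle $\omega$ if, whenever $\omega<\omega'<\omega''<\pi/2$, the operators
\begin{equation}\label{eq:Cauchy}
  \psi(\mathcal{A}):=\frac{1}{2\pi i}\int_{\partial S_{\omega'}}\psi(\lambda)(I-\lambda^{-1}\mathcal{A})^{-1}\frac{\ud\lambda}{\lambda},\qquad\psi\in H_0^\infty(S_{\omega''}),
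\end{equation}
satisfy $\Norm{\psi(\mathcal{A})}{}\lesssim\Norm{\psi}{\infty}$. When $X$ is an $L^p$ space, a family of operators is \emph{$R$-bounded} if
\begin{equation*}
  \Norm{(T_ku_k)_k}{X(\ell^2)}\leq C\Norm{(u_k)_k}{X(\ell^2)},\qquad
  \Norm{(u_k)_k}{X(\ell^2)}:=\Big\|\Big(\sum_k\abs{u_k}^2\Big)^{1/2}\Big\|_X,
\end{equation*}
for all choices of $T_k$ from the family. Requiring this of the above families of resolvents defines \emph{$R$-bisectoriality}. For $1<p<\infty$ this property is necessary for a bounded $H^\infty$-calculus \cite{KW}, and for $p\neq2$ it is in general strictly stronger than bisectoriality \cite{KL}.

We consider the operators $AD$, with $D$ a differential and $A$ a multiplication operator, of the first-order approach to the Kato square root problem \cite{AAM,AKM}. Under coercivity assumptions on $A$ and $A^*$, Hyt\"onen, McIntosh and Portal \cite{HMP1,HMP2} proved that $R$-bisectoriality for an open interval of exponents is equivalent to the boundedness of the $H^\infty$-calculus for the same exponents. Hyt\"onen and McIntosh \cite[Theorem~2.5]{HM} reduced the hypothesis to the $R$-bisectoriality of $AD$ in one $L^p$ and of $A^*D^*$ in $L^{p'}$, and even to a weak-type form of it.

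Two later papers come closest to the present one. Auscher and Stahlhut \cite{AS} showed that the assumptions on $A^*$ and $A^*D^*$ are redundant. They also proved that bisectoriality, $R$-bisectoriality, the bounded calculus and the kernel/range splitting hold on a common maximal interval, provided that $R$-bisectoriality is known at one of its points \cite[Theorem~5.1]{AS}. Frey, McIntosh and Portal \cite{FMP} used conical square functions to obtain the calculus without $R$-boundedness assumptions, for accretive coefficients and on an interval around $2$. Thus one has had either to assume a vector-valued inequality, or to start from $L^2$, where that inequality is automatic.

We show that neither is needed. For coercive $A$, uniform resolvent bounds in any one $L^p$ imply $R$-bisectoriality and a bounded $H^\infty$-calculus, with no loss in the angle. The ellipticity and spectral conditions on $D$ in \cite{AS,HM,HMP2} can at the same time be relaxed to constant rank, and $L^p$ can be replaced by $L^p(w)$ with $w\in A_p$. Examples show that the exponents of bisectoriality may form an arbitrarily short interval far from $2$, so the result cannot be obtained by extrapolation from $L^2$.

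The difficulty is that $D$ usually has a large null space, so that the resolvents do not improve integrability and cannot be dominated by maximal functions. The main new ingredient is the factorization in Lemma~\ref{lem:factor}. It expresses all the resolvents through one fixed operator $G$, essentially the projection onto the range of $AD$, together with scale-dependent operators that \emph{are} dominated by the maximal function. A single bounded operator is always $R$-bounded, however rough it may be.

We then prove the boundedness of the calculus directly, in a fixed space. This part follows the $Tb$ scheme of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}, in the first-order form of \cite{AAM,AKM}. The additional step is to smooth the operators on both sides. After that the classical $L^2$ Carleson embedding suffices, in place of the $L^p$ version that forced the use of an interval of exponents in \cite{HMP1,HMP2}. That the low-frequency estimate is insensitive to $p$ was observed, for accretive coefficients, in \cite{FMP}.

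The results are stated in Section~\ref{sec:setup} and proved in Sections~\ref{sec:begin}--\ref{sec:end}. The examples are constructed in an appendix.

\section{Set-up and main results}\label{sec:setup}

Let $\Spaces$ be the class of spaces $X=L^p(\R^n,w\ud x;\C^N)$ with $p\in(1,\infty)$ and $w$ in the Muckenhoupt class $A_p$. We write $L^p$ when $w=1$. The dual of $X$ for the unweighted pairing is $X'=L^{p'}(w^{1-p'})\in\Spaces$.

\subsection{The operator $D$}
Let
\begin{equation*}\tag{D0}\label{eq:D0}
  D=-i\sum_{j=1}^n\hat{D}_j\partial_j,\qquad\hat{D}_j\in\bddlin(\C^N),
\end{equation*}
with symbol $\hat D(\xi)=\sum_j\hat D_j\xi_j$ and domain $\domain_X(D):=\{u\in X;Du\in X\}$. Its kernel and range in $X$ are denoted by $\kernel_X(D)$ and $\range_X(D)$. By truncation and mollification, $C_c^\infty$ is a core for $D$, and the adjoint of $D$ is $D^*$ with domain $\domain_{X'}(D^*)$. Our only assumption on the symbol is that
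\begin{equation*}\tag{DR}\label{eq:DR}
  \text{the rank of $\hat D(\xi)$ is the same for all $\xi\in\R^n\setminus\{0\}$.}
\end{equation*}
The conditions (D1) and (D2) used in \cite{AS,HM,HMP2} imply \eqref{eq:DR}; see \cite[Appendix~A]{HM}.

\subsection{The operators $A$, $AD$ and $G$}
Let
\begin{equation*}\tag{A}\label{eq:A}
  A\in L^\infty(\R^n;\bddlin(\C^N))
\end{equation*}
act by multiplication. We call the pair $(A,D)$ \emph{admissible in $X$ with angle $\omega$} if $AD$, with domain $\domain_X(D)$, is bisectorial of angle $\omega$ in $X$ and
\begin{equation}\label{eq:coer}
  \Norm{Au}{X}\gtrsim\Norm{u}{X}\qquad\forall u\in\range_X(D).
\end{equation}
Let $\Int(A,D)$ be the set of $q\in(1,\infty)$ such that $(A,D)$ is admissible in $L^q$ with some angle.

A bisectorial operator splits a reflexive space into its kernel and the closure of its range. By \eqref{eq:coer}, this splitting reads $X=\kernel_X(D)\oplus A\overline{\range_X(D)}$, and there is a unique bounded operator $G$ on $X$ such that
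\begin{equation}\label{eq:defG}
  Gf\in\overline{\range_X(D)},\qquad f-AGf\in\kernel_X(D)\qquad\forall f\in X.
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, \eqref{eq:D0} and \eqref{eq:DR}. Suppose that, for one $p\in(1,\infty)$, the operator $AD$ is bisectorial of angle $\omega$ in $L^p$ and \eqref{eq:coer} holds with $X=L^p$. Then $\Int(A,D)$ is an open interval containing $p$. For every $q\in\Int(A,D)$, the operators $AD$ and $DA$ are $R$-bisectorial and have a bounded $H^\infty$-calculus in $L^q$, both of angle $\omega$. Moreover,
\begin{equation}\label{eq:charI}
  \Int(A,D)=\big\{q\in(1,\infty);\ \Norm{Gf}{q}\lesssim\Norm{f}{q}\text{ for all }f\in L^p\cap L^q\big\}.
\end{equation}
\end{theorem}

\begin{remark}
(i) This contains \cite[Theorem~2.5]{HM} and its weak-type variant. Bisectoriality is part of the definition of the calculus, so for coercive $A$ the hypothesis is also necessary.

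(ii) In the notation of \cite{AS}, the theorem gives $\mathcal{B}(AD)=\mathcal{R}(AD)$ without assuming the latter set to be non-empty. It also rules out the possibility, left open in \cite[Remark~4.6]{AS}, that these sets are not intervals.
\end{remark}

We deduce Theorem~\ref{thm:main} from a statement about general spaces in $\Spaces$.

\begin{theorem}\label{thm:weighted}
Assume \eqref{eq:A}, \eqref{eq:D0} and \eqref{eq:DR}, and let $(A,D)$ be admissible with angle $\omega$ in some $X\in\Spaces$.
\begin{enumerate}
\item[(a)] The operators $AD$ and $DA$ are $R$-bisectorial and have a bounded $H^\infty$-calculus in $X$, both of angle $\omega$.
\item[(b)] If $Y\in\Spaces$ and $\Norm{Gf}{Y}\lesssim\Norm{f}{Y}$ for $f\in X\cap Y$, then $(A,D)$ is admissible in $Y$ with angle $\omega$. In particular, \textup{(a)} holds in $Y$.
\end{enumerate}
\end{theorem}

The basic example, acting on functions with values in $\C^m\oplus[\C^m\otimes\C^n]$, is
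\begin{equation}\label{eq:divgrad}
  A=\begin{pmatrix} I&0\\0&A_1\end{pmatrix},\qquad D=\begin{pmatrix}0&-\diverg\\ \nabla&0\end{pmatrix},\qquad A_1\in L^\infty(\R^n;\bddlin(\C^m\otimes\C^n)).
\end{equation}
Already here the interval in Theorem~\ref{thm:main} can be placed at will.

\begin{theorem}\label{thm:example}
Let $n\geq2$ and $1<p_0<p_1<\infty$. There exist $m$ and a real $A_1$ with $A_1,A_1^{-1}\in L^\infty$ such that the operator $AD$ of \eqref{eq:divgrad} is bisectorial in $L^q$ if and only if $p_0<q<p_1$.
\end{theorem}

Theorem~\ref{thm:main} also gives a square root estimate with no G\aa rding inequality among its hypotheses.

\begin{corollary}\label{cor:Kato}
Let $A_1$ be as in \eqref{eq:divgrad} and $p\in(1,\infty)$. Suppose that for all $t>0$ and $f,g\in L^p$ the equation
\begin{equation}\label{eq:second}
  u-t^2\diverg A_1\nabla u=f+t\diverg g
\end{equation}
has a unique solution $u\in W^{1,p}(\R^n;\C^m)$, and that $\Norm{u}{p}+t\Norm{\nabla u}{p}\lesssim\Norm{f}{p}+\Norm{g}{p}$ uniformly in $t$. Then $p\in\Int(A,D)$. For all $q$ in this open interval, $L=-\diverg A_1\nabla$ has a bounded sectorial $H^\infty$-calculus in $L^q$, the domain of $\sqrt L$ is $W^{1,q}$, and $\Norm{\sqrt Lu}{q}\eqsim\Norm{\nabla u}{q}$.
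\end{corollary}

\begin{proof}
For real $t\neq0$, the system $(I+itAD)(u,v)=(f,g)$ is equivalent to
\begin{equation*}
  v=g-itA_1\nabla u,\qquad u-t^2\diverg A_1\nabla u=f+it\diverg g,
\end{equation*}
and then $it\diverg v=u-f$. Hence $I+itAD$ is bijective and $\Norm{h}{p}+\abs{t}\Norm{Dh}{p}\lesssim\Norm{h+itADh}{p}$ on its domain. Dividing by $\abs{t}\to\infty$ gives \eqref{eq:coer}, and a Neumann series gives bisectoriality of some angle. Theorem~\ref{thm:main} now applies. In particular $\operatorname{sgn}(AD)$ is bounded in $L^q$, so $\sqrt{(AD)^2}$ has the same domain as $AD$, with $\Norm{\sqrt{(AD)^2}h}{q}\eqsim\Norm{ADh}{q}\eqsim\Norm{Dh}{q}$. Finally, $(AD)^2$ is block diagonal with first block $L$.
\end{proof}

\section{Beginning of the proof}\label{sec:begin}

\subsection{Preparation for the proof}
We use the following classical facts about $X\in\Spaces$; see \cite{AJ,GR}. The Hardy--Littlewood maximal operator $\Max$ is bounded on $X(\ell^2)$. Thus a family of operators with $\abs{Tf}\leq C\Max f$ is $R$-bounded. A single bounded operator is $R$-bounded by the Marcinkiewicz--Zygmund theorem, and $R$-bounds are subadditive and submultiplicative. Multipliers that are smooth off the origin and homogeneous of degree zero are bounded on $X$, and the Littlewood--Paley inequality holds in $X$. An operator with a standard $\ell^2$-valued Calder\'on--Zygmund kernel that is bounded from $L^2$ to $L^2(\ell^2)$ is bounded from $X$ to $X(\ell^2)$. Finally, there is an $r>1$ such that, for all cubes $Q$,
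\begin{equation}\label{eq:Ap}
  \Norm{1_Q}{X}\Norm{1_Q}{X'}\lesssim\abs{Q},\qquad\Norm{1_{3Q}}{X}\lesssim\Norm{1_Q}{X},\qquad
  \Big(\fint_Q\abs{f}^r\Big)^{1/r}\lesssim\frac{\Norm{f}{X}}{\Norm{1_Q}{X}}.
\end{equation}

By \eqref{eq:DR}, the Moore--Penrose inverse $\hat D(\xi)^\dagger$ is smooth in $\xi\neq0$, and it is homogeneous of degree $-1$. The multipliers $P$ and $P_*$ with symbols $\hat D\hat D^\dagger$ and $\hat D^\dagger\hat D$ are therefore bounded projections in every $X\in\Spaces$. They are formally self-adjoint, and they change places when $D$ is replaced by $D^*$.

Fix a real, even Schwartz function $\phi$ such that $\hat\phi$ has compact support and equals $1$ near the origin. Let $\Phi_tf:=\phi_t*f$, where $\phi_t=t^{-n}\phi(\cdot/t)$, and let $H_t$ be the multiplier with symbol
\begin{equation*}
  \hat D(t\xi)^\dagger\big(1-\hat\phi(t\xi)\big)=\sum_{j=0}^\infty2^{-j}\hat\theta(2^{-j}t\xi),\qquad
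  \hat\theta(\xi):=\hat D(\xi)^\dagger\big(\hat\phi(\xi/2)-\hat\phi(\xi)\big).
\end{equation*}
Since $\hat\theta\in C_c^\infty(\R^n\setminus\{0\})$, we have, uniformly in $t>0$,
\begin{equation}\label{eq:Hbounds}
  \abs{\Phi_tf}+\abs{H_tf}\lesssim\Max f,\qquad\Norm{(H_{2^kt}f)_{k\in\Z}}{X(\ell^2)}\lesssim\Norm{f}{X}.
\end{equation}
Comparing symbols on test functions and using density, we see that $H_t$ maps $X$ into $\domain_X(D)$ and
\begin{equation}\label{eq:HD}
  tDH_t=P(I-\Phi_t)\quad\text{on }X,\qquad tH_tD=P_*(I-\Phi_t)\quad\text{on }\domain_X(D).
\end{equation}
In the same way, $PD=D$ and $D(I-P_*)=0$. As $\Phi_t\to0$ strongly for $t\to\infty$, these identities give
\begin{equation*}
  \overline{\range_X(D)}=PX,\qquad\kernel_X(D)=(I-P_*)X.
\end{equation*}

\subsection{Resolvents and duality}
Until further notice, $(A,D)$ is admissible in $X\in\Spaces$ with angle $\omega$. We fix $\omega'>\omega$, and for $\tau\notin S_{\omega'}$ we put
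\begin{equation*}
  R_\tau:=(I+\tau AD)^{-1},\qquad U_\tau:=\tau DR_\tau.
\end{equation*}
The definition \eqref{eq:defG} gives
\begin{equation}\label{eq:Gid}
  G=PG=GP_*,\qquad GAP=P,\qquad P_*AG=P_*.
\end{equation}
Thus $G$ inverts $P_*A:PX\to P_*X$. It also follows that
\begin{equation}\label{eq:RU}
  U_\tau=G(I-R_\tau),\qquad R_\tau=I-AU_\tau,\qquad R_\tau(I-AG)=I-AG.
\end{equation}
In particular the $U_\tau$ are uniformly bounded. As $t\to\infty$, the operators $I-R_{it}$ tend strongly to the range projection $AG$, so $U_{it}\to GAG=G$ strongly.

The next lemma is essentially \cite[Corollary~2.6]{AS}. We include the proof because our $D$ need not split $X$ into kernel and range.

\begin{lemma}\label{lem:dual}
We have $(I+\tau DA)^{-1}=I-U_\tau A$, and $(A^*,D^*)$ is admissible in $X'$ with angle $\omega$.
\end{lemma}

\begin{proof}
If $g=f-U_\tau Af$, then $Ag=R_\tau Af\in\domain_X(D)$ and $g+\tau DAg=f$. If $g+\tau DAg=0$, then $(I+\tau AD)Ag=0$, so that $Ag=0$ and $g=0$. This proves the formula, and hence that $DA$ is bisectorial of angle $\omega$. By \eqref{eq:Gid}, $G^*A^*P_*=P_*$, so $A^*$ is bounded below on $P_*X'=\overline{\range_{X'}(D^*)}$. Therefore $A^*D^*$ is closed and densely defined. It is bisectorial of angle $\omega$ because its adjoint $DA$ is.
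\end{proof}

\subsection{Kernel bounds after smoothing}
Say that $T\in\bddlin(X)$ is \emph{local at scale $t$} if $\Norm{e^\eta Te^{-\eta}}{\bddlin(X)}\leq C$ for all bounded real Lipschitz functions $\eta$ with $\Norm{\nabla\eta}{\infty}\leq\alpha/t$. For a family of operators, the constants $C,\alpha>0$ are understood to be uniform. Bounded multiplication operators have this property. It is preserved by sums, by products and by changing $t$ by a fixed factor. The choice $\eta=\alpha t^{-1}\min\{\dist(\cdot,F),\dist(E,F)\}$ yields
\begin{equation}\label{eq:offdiag}
  \Norm{1_ET1_F}{\bddlin(X)}\leq Ce^{-\alpha\dist(E,F)/t}.
\end{equation}
The first part of the following lemma is the usual off-diagonal estimate, as in \cite[Proposition~5.1]{AAM}.

\begin{lemma}\label{lem:kernel}
\textup{(i)} The operators $R_\tau$ and $U_\tau$ are local at scale $\abs{\tau}$.

\textup{(ii)} If $T$ is local at scale $t$, then $\Phi_tT\Phi_t$ has an integral kernel $K$ with
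\begin{equation}\label{eq:kernel}
  \abs{K(x,y)}+t\abs{\nabla_{x,y}K(x,y)}\lesssim t^{-n}\big(1+\abs{x-y}/t\big)^{-n-2}.
\end{equation}
In particular, $\abs{\Phi_tT\Phi_tf}\lesssim\Max f$.
\end{lemma}

\begin{proof}
(i) Multiplication by $e^{\pm\eta}$ preserves $\domain_X(D)$, and $e^\eta\tau De^{-\eta}=\tau D+B$, where $B=i\tau\hat D(\nabla\eta)$ has norm $O(\alpha)$. For small $\alpha$, the operators
\begin{equation*}
  e^\eta R_\tau e^{-\eta}=R_\tau(I+ABR_\tau)^{-1},\qquad e^\eta U_\tau e^{-\eta}=(U_\tau+BR_\tau)(I+ABR_\tau)^{-1}
\end{equation*}
are therefore uniformly bounded.

(ii) The kernel is given by $K(x,y)v=\int\phi_t(x-z)\,T[\phi_t(\cdot-y)v](z)\ud z$ for $v\in\C^N$. Let $Q,Q'$ run through a grid of cubes of side $t$, and write $d(E,F):=1+\dist(E,F)/t$. Then
\begin{equation*}
  \abs{K(x,y)}\lesssim t^{-2n}\sum_{Q,Q'}d(x,Q)^{-2n-3}\,\Norm{1_Q}{X'}\Norm{1_QT1_{Q'}}{\bddlin(X)}\Norm{1_{Q'}}{X}\,d(Q',y)^{-2n-3}.
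\end{equation*}
By \eqref{eq:Ap} for a cube containing $Q\cup Q'$, we have $\Norm{1_Q}{X'}\Norm{1_{Q'}}{X}\lesssim t^nd(Q,Q')^n$. With \eqref{eq:offdiag}, the product of the three norms is thus $O(t^nd(Q,Q')^{-n-2})$. Since $d(x,y)\lesssim d(x,Q)d(Q,Q')d(Q',y)$, summation gives the bound for $K$. Derivatives fall on $\phi_t$ and are treated identically.
\end{proof}

\subsection{Factorization of the resolvent}
The following identity, of Schur complement type, eliminates the high frequencies. On its right side the resolvent appears only between two smoothing operators.

\begin{lemma}\label{lem:factor}
Let $t>0$ and $\tau\notin S_{\omega'}$, and write $\Phi:=\Phi_t$ and $H:=(t/\tau)H_t$. Then
\begin{equation}\label{eq:factor}
  (I+GH)\,U_\tau\,(I+HG)=G+G\big[(I-\Phi)H-\Phi R_\tau A\Phi\big]G.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:HD}, $HU_\tau=P_*(I-\Phi)R_\tau$. With \eqref{eq:Gid} and \eqref{eq:RU}, this gives
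\begin{equation}\label{eq:half}
  (I+GH)U_\tau=G(I-R_\tau)+G(I-\Phi)R_\tau=G-G\Phi R_\tau.
\end{equation}
Again by \eqref{eq:HD}, $H=R_\tau(I+\tau AD)H=R_\tau H+R_\tau A(I-\Phi)P$. Multiplying by $G$ from the right and using \eqref{eq:RU}, we find
\begin{equation*}
  R_\tau(I+HG)=R_\tau+HG-R_\tau A(I-\Phi)G=(I-AG)+HG+R_\tau A\Phi G.
\end{equation*}
The first term on the right is annihilated by $G\Phi=G\Phi P_*$. Hence multiplying \eqref{eq:half} by $I+HG$ from the right gives \eqref{eq:factor}.
\end{proof}

\begin{proposition}\label{prop:Rbis}
Let $Y\in\Spaces$ satisfy $\Norm{Gf}{Y}\lesssim\Norm{f}{Y}$ for $f\in X\cap Y$; for instance, $Y=X$. Then $(A,D)$ is admissible in $Y$ with angle $\omega$, and the families $R_\tau$ and $U_\tau$, $\tau\notin S_{\omega'}$, are $R$-bounded in $Y$.
\end{proposition}

\begin{proof}
Take $t=\delta\abs{\tau}$ in Lemma~\ref{lem:factor}. By \eqref{eq:Hbounds}, $\abs{Hf}\leq C\delta\Max f$ with $C$ independent of $\delta$ and $\tau$. Since $G$ is a single bounded operator, we can fix $\delta>0$ so that the families $GH$ and $HG$, indexed by $\tau$, have $R$-bounds at most $\frac12$ in both $X$ and $Y$. The Neumann series for $(I+GH)^{-1}$ and $(I+HG)^{-1}$ then converge in both spaces, agree on $X\cap Y$, and define $R$-bounded families.

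For this fixed $\delta$, the operators in square brackets in \eqref{eq:factor} are $R$-bounded in $Y$, by \eqref{eq:Hbounds} and by Lemma~\ref{lem:kernel} with $T=R_\tau A$. Solving \eqref{eq:factor} for $U_\tau$, we conclude that $U_\tau$ and $R_\tau=I-AU_\tau$ extend from $X\cap Y$ to $R$-bounded families on $Y$.

It remains to identify the extensions. Since $D$ is closed in $Y$, the identity $\tau DR_\tau=U_\tau$ persists on $Y$, so that $(I+\tau AD)R_\tau=I$ there. The identities $R_\tau(I+\tau AD)u=u$ and $GADu=Du$ hold on the core $C_c^\infty$, hence on $\domain_Y(D)$. The first shows that $R_\tau$ is the resolvent in $Y$, and the second gives \eqref{eq:coer} in $Y$. Finally, $\omega'>\omega$ was arbitrary.
\end{proof}

Together with Lemma~\ref{lem:dual}, this proves Theorem~\ref{thm:weighted}(b) and the $R$-bisectoriality in (a).

\section{Analysis of the square function}\label{sec:square}

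Put $S_k:=R_{i2^k}$ and
\begin{equation*}
  \Psi_k:=S_k-S_{k+1}=i2^kAD\,S_kS_{k+1},\qquad k\in\Z.
\end{equation*}
This section proves the following estimate.

\begin{proposition}\label{prop:square}
For all $f\in X$, we have $\Norm{(\Psi_kf)_k}{X(\ell^2)}\lesssim\Norm{f}{X}$.
\end{proposition}

\subsection{Smoothing on both sides}
Let $\sigma_J:=\Norm{(\Psi_kf)_{\abs{k}\leq J}}{X(\ell^2)}$, which is finite. The scalar identity
\begin{equation*}
  \frac{z}{(1+z)(1+2z)}-\frac12\,\frac{z}{(2+z)(1+z)}=\frac34\,\frac{1}{1+z/2}\,\frac{z}{(1+z)(1+2z)}
\end{equation*}
says that $\Psi_k=\frac12\Psi_{k-1}+\frac34S_{k-1}\Psi_k$. Since $\Norm{\Psi_{-J-1}f}{X}\lesssim\Norm{f}{X}$, it follows that
\begin{equation}\label{eq:absorb}
  \sigma_J\leq\tfrac32\Norm{(S_{k-1}\Psi_kf)_{\abs{k}\leq J}}{X(\ell^2)}+C\Norm{f}{X}.
\end{equation}
Let $t_k:=\delta2^k$, with a new parameter $\delta>0$. The function $S_{k-1}\Psi_kf$ lies in the range of $AD$, so it is fixed by $AG=AGP_*$. Hence \eqref{eq:HD} gives
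\begin{equation*}
  S_{k-1}\Psi_kf=AG\,\Phi_{t_k}S_{k-1}\Psi_kf-2i\delta\,AG\,H_{t_k}U_{i2^{k-1}}\Psi_kf.
\end{equation*}
By \eqref{eq:Hbounds} and Proposition~\ref{prop:Rbis}, the last term contributes at most $C\delta\sigma_J$ to \eqref{eq:absorb}, with $C$ independent of $\delta$ and $J$. We fix $\delta$ so small that this can be absorbed. From now on, constants may depend on $\delta$.

Let $V\subseteq\C^N$ be the sum of the ranges of $\hat D_1,\ldots,\hat D_n$, and let $\pi_V$ be the orthogonal projection onto $V$. Functions in $PX$ take values in $V$. Define
\begin{equation*}
  \Theta_k:=\Phi_{t_k}S_{k-1}\Psi_kA\pi_V,\qquad T_k:=\Theta_k\Phi_{t_k}.
\end{equation*}
As $\Psi_k$ vanishes on $\kernel_X(D)$, we have $\Psi_kf=\Psi_kA\pi_VGf$. Letting $J\to\infty$, we have shown that
\begin{equation}\label{eq:left}
  \Norm{(\Psi_kf)_k}{X(\ell^2)}\lesssim\Norm{(\Theta_kGf)_k}{X(\ell^2)}+\Norm{f}{X}.
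\end{equation}
For $g\in PX$, we have $(I-\Phi_{t_k})g=t_kDH_{t_k}g$, and therefore
\begin{equation*}
  (\Theta_k-T_k)g=-\frac{i\delta}{2}\,\Phi_{t_k}S_{k-1}(I-S_k)(I-S_{k+1})H_{t_k}g.
\end{equation*}
Proposition~\ref{prop:Rbis} and \eqref{eq:Hbounds} now yield
\begin{equation}\label{eq:right}
  \Norm{((\Theta_k-T_k)g)_k}{X(\ell^2)}\lesssim\Norm{g}{X}\qquad\forall g\in PX.
\end{equation}

We are left with the operators $T_k$. By Lemma~\ref{lem:kernel}, their kernels $K_k$ satisfy \eqref{eq:kernel} with $t=2^k$, so they act on every space in $\Spaces$. The matrices $\gamma_k(x):=\int K_k(x,y)\ud y$ satisfy
\begin{equation}\label{eq:gamma}
  \gamma_k=\gamma_k\pi_V,\qquad\abs{\gamma_k}+2^k\abs{\nabla\gamma_k}\lesssim1.
\end{equation}

\subsection{The principal part}
Let $E_k$ be the averaging operator over the dyadic cubes of side $2^k$. We obtain the principal part approximation by the interpolation method of Duoandikoetxea and Rubio de Francia \cite{DR}.

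\begin{lemma}\label{lem:principal}
For every $Y\in\Spaces$ and $g\in Y$, we have $\Norm{(T_kg-\gamma_kE_kg)_k}{Y(\ell^2)}\lesssim\Norm{g}{Y}$.
\end{lemma}

\begin{proof}
Let $Z_k:=T_k-\gamma_kE_k$. Let $\Delta_l$ be self-adjoint Littlewood--Paley operators at frequencies $\abs{\xi}\eqsim2^{-l}$, with $\sum_l\Delta_l^2=I$. We claim that
\begin{equation}\label{eq:orth}
  \Norm{Z_k\Delta_l}{\bddlin(L^2)}\lesssim2^{-\abs{k-l}/2}.
\end{equation}
The kernel of $Z_k$ obeys the size bound in \eqref{eq:kernel} and has integral zero in $y$. Hence
\begin{equation*}
  \Norm{Z_kg}{2}\lesssim\int2^{-kn}(1+2^{-k}\abs{h})^{-n-2}\Norm{g(\cdot+h)-g}{2}\ud h\lesssim2^k\Norm{\nabla g}{2},
\end{equation*}
which gives \eqref{eq:orth} for $l\geq k$. For $l<k$, note that $T_k\Delta_l=0$ once $k-l$ exceeds a constant, because $\hat\phi$ has compact support. Also, $\Norm{E_kg(\cdot+h)-E_kg}{2}\lesssim(2^{-k}\abs{h})^{1/2}\Norm{g}{2}$, and the kernel of $\Delta_l$ has mean zero. Thus $\Norm{E_k\Delta_l}{}=\Norm{\Delta_lE_k}{}\lesssim2^{(l-k)/2}$, and \eqref{eq:orth} follows.

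If $w\in A_2$, then $w^{1+\eps}\in A_2$ for some $\eps>0$. The operators $Z_k\Delta_l$ are uniformly bounded on $L^2(w^{1+\eps})$, since both factors are dominated by $\Max$. Interpolation with change of measure gives $\Norm{Z_k\Delta_l}{\bddlin(L^2(w))}\lesssim2^{-c\abs{k-l}}$ for some $c>0$. Consequently,
\begin{equation*}
  \Norm{(Z_kg)_k}{L^2(w;\ell^2)}\lesssim\sum_{j\in\Z}2^{-c\abs{j}}\Norm{(\Delta_{k+j}g)_k}{L^2(w;\ell^2)}\lesssim\Norm{g}{L^2(w)}.
\end{equation*}
Rubio de Francia's extrapolation theorem \cite{GR} carries this from all $L^2(w)$, $w\in A_2$, to all $Y\in\Spaces$.
\end{proof}

\subsection{The test functions}
These are constructed as in \cite{AHLMT,AKM}. They are controlled only in $L^r$, with $r>1$ from \eqref{eq:Ap}; compare the local $Tb$ theorems of Grau de la Herr\'an and Hofmann \cite{GH}.

\begin{lemma}\label{lem:test}
For every dyadic cube $Q$ and every unit vector $e\in V$, there is a function $b$ such that, with uniform constants,
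\begin{equation*}
  \Re\fint_Q\pair{b}{e}\geq\frac34,\qquad\fint_Q\abs{b}^r\lesssim1,\qquad
  \fint_Q\Big(\sum_{2^k\leq\ell(Q)}\abs{\gamma_kE_kb}^2\Big)^{1/2}\lesssim1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$ and $c_Q$ be the side length and the centre of $Q$. Write $e=\sum_j\hat D_jv_j$ with $\abs{v_j}\lesssim1$. Multiplying $i\sum_j(x-c_Q)_jv_j$ by a cut-off, we get $u\in C_c^\infty(3Q)$ with $\abs{u}\lesssim\ell$, $\abs{Du}\lesssim1$, and $Du=e$ on $Q$. For $\eps\in(0,1)$, put
\begin{equation*}
  \tau:=i\eps\ell,\qquad v:=u-R_\tau u=\tau R_\tau ADu,\qquad b:=DR_\tau u=Du-Dv\in PX.
\end{equation*}
Since $Dv=U_\tau ADu$, we have, uniformly in $\eps$,
\begin{equation*}
  \Norm{v}{X}\lesssim\eps\ell\Norm{1_Q}{X},\qquad\Norm{Dv}{X}+\Norm{b}{X}\lesssim\Norm{1_Q}{X}.
\end{equation*}
By \eqref{eq:Ap}, this gives the second assertion.

Choose $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq1$ and $\abs{\nabla\chi}\lesssim(\sqrt\eps\ell)^{-1}$, equal to $1$ on $Q$ outside a set of measure $O(\sqrt\eps\abs{Q})$. Integration by parts, H\"older's inequality and \eqref{eq:Ap} give
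\begin{equation*}
  \Big|e-\fint_Qb\Big|=\Big|\fint_QDv\Big|\lesssim\fint_Q\abs{\nabla\chi}\abs{v}+\fint_Q(1-\chi)\abs{Dv}\lesssim\eps^{1/2}+\eps^{1/(2r')}.
\end{equation*}
We fix $\eps$ so small that the first assertion holds.

Finally, $Ab=R_\tau ADu$ and $\Psi_kR_\tau=2^k(\eps\ell)^{-1}S_kS_{k+1}(I-R_\tau)$, so that $\sum_{2^k\leq\ell}\Norm{\Theta_kb}{X}\lesssim\Norm{1_Q}{X}$. By \eqref{eq:right} and Lemma~\ref{lem:principal}, it follows that $\Norm{(\gamma_kE_kb)_{2^k\leq\ell}}{X(\ell^2)}\lesssim\Norm{1_Q}{X}$. Another application of \eqref{eq:Ap} gives the third assertion.
\end{proof}

\subsection{The Carleson estimate}
We combine the stopping time and the decomposition into cones of \cite{AHLMT} with the John--Nirenberg argument for Carleson measures of Auscher, Hofmann, Lewis and Tchamitchian \cite{AHLT}. The latter is available because of the smoothness in \eqref{eq:gamma}.

\begin{lemma}\label{lem:Carleson}
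For all dyadic cubes $Q$, we have $\displaystyle\fint_Q\sum_{2^k\leq\ell(Q)}\abs{\gamma_k}^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $Q$, $e$ and $b$ be as in Lemma~\ref{lem:test}, and let $\kappa$ be a large number. Consider the maximal dyadic cubes $Q'\subseteq Q$ for which
\begin{equation*}
  \fint_{Q'}\abs{b}>\kappa\qquad\text{or}\qquad\Re\fint_{Q'}\pair{b}{e}<\frac14.
\end{equation*}
Let $F$ be the part of $Q$ outside these cubes, and let $B$ be the union of those satisfying the first condition. Then $\abs{B}\lesssim\abs{Q}/\kappa$, and
\begin{equation*}
  \frac34\leq\Re\fint_Q\pair{b}{e}\leq\frac14+\frac{1}{\abs{Q}}\int_{F\cup B}\abs{b}\leq\frac14+C\Big(\frac{\abs{F}+\abs{B}}{\abs{Q}}\Big)^{1/r'}.
\end{equation*}
We can therefore fix $\kappa$ and $\beta>0$, independent of $Q$ and $e$, so that $\abs{F}\geq2\beta\abs{Q}$. On $F$ we have $\abs{E_kb}\leq\kappa$ and $\Re\pair{E_kb}{e}\geq\frac14$ whenever $2^k\leq\ell(Q)$.

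Let $\nu_k(x)$ be a fixed column of $\gamma_k(x)^*$. It belongs to $V$ by \eqref{eq:gamma}. Define a Lipschitz function on $V$ by
\begin{equation*}
  \rho_e(\nu):=\big(\abs{\nu}-4\kappa\big|\nu-\abs{\nu}e\big|\big)_+.
\end{equation*}
If $e$ runs through a finite $(8\kappa)^{-1}$-net of the unit sphere of $V$, then $\abs{\nu}\leq2\max_e\rho_e(\nu)$. So it suffices to prove the lemma with $c_k:=\rho_e(\nu_k)^2$ in place of $\abs{\gamma_k}^2$, for a fixed $e$. On $F$, and for $2^k\leq\ell(Q)$,
\begin{equation*}
  \abs{\gamma_kE_kb}\geq\abs{\pair{E_kb}{\nu_k}}\geq\tfrac14\rho_e(\nu_k).
\end{equation*}
By Lemma~\ref{lem:test} and Chebyshev's inequality, every dyadic $Q$ thus contains a set $F_Q$ such that
\begin{equation*}
  \abs{F_Q}\geq\beta\abs{Q},\qquad\sum_{2^k\leq\ell(Q)}c_k\leq C\quad\text{on }F_Q.
\end{equation*}

By \eqref{eq:gamma}, $c_k\lesssim1$ and $\abs{c_k(x)-c_k(y)}\lesssim2^{-k}\abs{x-y}$. Fix $J$ and let $g_Q:=\sum c_k$, summed over $\abs{k}\leq J$ with $2^k\leq\ell(Q)$. Let $Q_j$ be the maximal dyadic subcubes of $Q$ that do not meet $F_Q$; their total measure is at most $(1-\beta)\abs{Q}$. A point of $Q$ outside all $Q_j$ lies in the closure of $F_Q$, so $g_Q\leq C$ there by continuity. For $x\in Q_j$, pick $y\in F_Q$ in the parent of $Q_j$. Then
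\begin{equation*}
  g_Q(x)-g_{Q_j}(x)\leq g_Q(y)+C\sum_{2^k>\ell(Q_j)}2^{-k}\ell(Q_j)\lesssim1.
\end{equation*}
Hence $g_Q\leq C'+\sum_j1_{Q_j}g_{Q_j}$ on $Q$. The finite number $s_J:=\sup_Q\fint_Qg_Q$ therefore satisfies $s_J\leq C'+(1-\beta)s_J$. So $s_J\leq C'/\beta$, and we let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
By Lemma~\ref{lem:Carleson} and the dyadic Carleson embedding theorem, $g\mapsto(\gamma_kE_kg)_k$ is bounded from $L^2$ to $L^2(\ell^2)$. By Lemma~\ref{lem:principal} with $Y=L^2$, so is $g\mapsto(T_kg)_k$. Its kernel $(K_k)_k$ is a standard $\ell^2$-valued Calder\'on--Zygmund kernel by \eqref{eq:kernel}, so this operator is also bounded from $X$ to $X(\ell^2)$. Now take $g=Gf$ and use \eqref{eq:right} and \eqref{eq:left}.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\subsection{The functional calculus}
By Lemma~\ref{lem:dual}, the pair $(A^*,-D^*)$ is admissible in $X'$. Mark the operators associated with it by a tilde. The formula of that lemma and \eqref{eq:RU} give
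\begin{equation*}
  S_k^*=(I-i2^kD^*A^*)^{-1}=I-\tilde G(I-\tilde S_k)A^*,\qquad\text{so that}\qquad\Psi_k^*=\tilde G\tilde\Psi_kA^*.
\end{equation*}
Proposition~\ref{prop:square} for this pair therefore shows that
\begin{equation}\label{eq:dualsquare}
  \Norm{(\Psi_k^*g)_k}{X'(\ell^2)}\lesssim\Norm{g}{X'}.
\end{equation}

The passage from the two square function estimates to the calculus is a standard one \cite{CDMY,KW}; here is a discrete version. Let $s(\lambda):=(1+i\lambda)^{-1}$ and $\psi_0(\lambda):=s(\lambda)-s(2\lambda)$, so that $\Psi_k=\psi_0(2^kAD)$. The function $\chi:=1-(1-s^3)^3$ is $1+O(\lambda^3)$ at $0$ and $O(\lambda^{-3})$ at $\infty$. The only zeros of $\psi_0$ are simple ones at $0$ and $\infty$. Hence, for every $\omega''<\pi/2$,
\begin{equation*}
  \psi_1(\lambda):=\frac{\chi(\lambda)-\chi(2\lambda)}{\psi_0(\lambda)^2}\in H_0^\infty(S_{\omega''}),\qquad
  \sum_{k\in\Z}\psi_0(2^k\lambda)^2\psi_1(2^k\lambda)=1\quad\text{on }S_{\omega''}\setminus\{0\}.
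\end{equation*}
Let $\omega<\omega'<\omega''$ and $\psi\in H_0^\infty(S_{\omega''})$. Dominated convergence in \eqref{eq:Cauchy} and multiplicativity give
\begin{equation*}
  \psi(AD)=\sum_k\Psi_kB_k\Psi_k,\qquad
  B_k:=\frac{1}{2\pi i}\int_{\partial S_{\omega'}}\psi(2^{-k}\lambda)\psi_1(\lambda)R_{-2^k/\lambda}\frac{\ud\lambda}{\lambda}.
\end{equation*}
By Minkowski's inequality and $R$-bisectoriality, $\Norm{(B_kf_k)_k}{X(\ell^2)}\lesssim\Norm{\psi}{\infty}\Norm{(f_k)_k}{X(\ell^2)}$. With Proposition~\ref{prop:square} and \eqref{eq:dualsquare}, we obtain
\begin{equation*}
  \abs{\pair{\psi(AD)f}{g}}\leq\Norm{(B_k\Psi_kf)_k}{X(\ell^2)}\Norm{(\Psi_k^*g)_k}{X'(\ell^2)}\lesssim\Norm{\psi}{\infty}\Norm{f}{X}\Norm{g}{X'}.
\end{equation*}
Thus $AD$ has a bounded $H^\infty$-calculus of angle $\omega$ in $X$. The same then holds for $A^*D^*$ in $X'$, and for its adjoint $DA$ in $X$. Theorem~\ref{thm:weighted} is proved.

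\subsection{The interval of exponents}
We turn to Theorem~\ref{thm:main}. By Theorem~\ref{thm:weighted}, every $q$ in the right side of \eqref{eq:charI} belongs to $\Int(A,D)$, and the asserted properties hold in $L^q$ with angle $\omega$.

For the opposite inclusion, let $q_0<q_1$ be any two points of $\Int(A,D)$. Let $f$ be bounded with compact support, and let $u=R_{it}f$ be computed in $L^{q_1}$. By Lemma~\ref{lem:kernel}(i) and \eqref{eq:offdiag}, the $L^{q_1}$ norms of $u$ and $Du$ on $\{j\leq\abs{x}<j+1\}$ decay exponentially in $j$. By H\"older's inequality, $u,Du\in L^{q_0}$. So $R_{it}f$ and $U_{it}f$ are the same in $L^{q_0}$ and in $L^{q_1}$. Letting $t\to\infty$ and using density, we see that the two operators $G$ agree on $L^{q_0}\cap L^{q_1}$. Taking $p$ as one of the two points proves \eqref{eq:charI}. By the Riesz--Thorin theorem and Theorem~\ref{thm:weighted}(b), we also get $[q_0,q_1]\subseteq\Int(A,D)$, so this set is an interval.

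For openness we use \v{S}ne\u{\i}berg's theorem, as in \cite{AS,HM}. It states that an operator acting boundedly between two complex interpolation scales, and invertible at an interior point, is invertible at all nearby points, with inverses that agree on intersections \cite{Sneiberg}, \cite[Theorem~8.1]{KMM}. The spaces $PL^q$ and $P_*L^q$ form such scales, being the ranges of common projections. By \eqref{eq:Gid}, the operator $P_*A:PL^q\to P_*L^q$ is invertible for $q=p$, with inverse $G$. Hence $\Norm{Gf}{q}=\Norm{GP_*f}{q}\lesssim\Norm{f}{q}$ for $f\in L^p\cap L^q$ and all $q$ near $p$. This applies at every point of $\Int(A,D)$, and the proof of Theorem~\ref{thm:main} is complete.

\appendix

\section{Remarks on the interval of exponents}

Here we prove Theorem~\ref{thm:example}. The coefficients will be supported, up to the identity, on a lacunary sequence of balls, and arranged so that a second-order Riesz transform acts as a weighted shift between these balls.

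Let $a,b\geq1$ be integers, $m:=a+b$, $\Lambda\geq4$ and $z>0$. For $k\in\Z$, let $B_k$ be the ball with centre $(0,\Lambda^k,0,\ldots,0)$ and radius $\Lambda^k/(10\sqrt n)$. Index the coordinates $u_k$ and the standard basis vectors $e_k$ of $\C^m$ modulo $m$. For $\C^m$-valued $u$ and scalar-valued $h$, put
\begin{equation*}
  J_0u:=\sum_{k\in\Z}1_{B_k}u_k,\qquad J_1h:=\sum_{k\in\Z}1_{B_k}h\,e_{k+a}.
\end{equation*}
For $F=(F^1,\ldots,F^n)$ with $\C^m$-valued components, define
\begin{equation*}
  A_1F:=(F^1-zJ_1J_0F^1,F^2,\ldots,F^n).
\end{equation*}
Since $a\not\equiv0\pmod m$, the operator $J_1J_0$ is multiplication by a bounded real matrix whose square is zero. Thus $A_1,A_1^{-1}\in L^\infty$. For the pair \eqref{eq:divgrad}, condition \eqref{eq:coer} then holds in every $L^q$, and $\Int:=\Int(A,D)$ is exactly the set of exponents of bisectoriality.

For $t\in(0,\infty]$, let $M_t$ be the multiplier with symbol $\xi_1^2/(t^{-2}+\abs{\xi}^2)$, and let
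\begin{equation*}
  W_t:=J_0M_tJ_1=\sum_{j-k\equiv a\ (\mathrm{mod}\ m)}1_{B_j}M_t1_{B_k}.
\end{equation*}
Denote by $\varrho(q)$ the spectral radius of $W_\infty$ on $L^q(\R^n)$.

\begin{lemma}\label{lem:shift}
The operator $W_\infty$ is positivity preserving, and $\log\varrho(q)$ is a convex function of $1/q$. With $\mu(q):=\min\{a/q',b/q\}$, and with constants depending only on $n$ and $q$,
\begin{equation*}
  \Lambda^{-n\mu(q)}\lesssim\varrho(q)\leq\sup_{0<t\leq\infty}\Norm{W_t}{\bddlin(L^q)}\lesssim\Lambda^{-n\mu(q)}.
\end{equation*}
\end{lemma}

\begin{proof}
If $x\in B_j$, $y\in B_k$ and $j\neq k$, then $\abs{x-y}\eqsim\Lambda^{\max\{j,k\}}$ and $n(x_1-y_1)^2\leq\frac12\abs{x-y}^2$. The symbols of $M_t$ satisfy Mihlin's conditions of every order uniformly in $t$, so their kernels are $O(\abs{x}^{-n})$ off the origin. By H\"older's inequality, $1_{B_{k+d}}M_t1_{B_k}$ has norm $O(\Lambda^{-nd/q'})$ if $d>0$, and $O(\Lambda^{-n\abs{d}/q})$ if $d<0$. The balls are disjoint, so the sum over $k$ obeys the same bound. Summing over $d=a,a+m,\ldots$ and $d=-b,-b-m,\ldots$ gives the upper estimate.

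Off the origin, the kernel of $M_\infty=\partial_1^2\Delta^{-1}$ is $c_n(\abs{x}^2-nx_1^2)\abs{x}^{-n-2}$ with $c_n>0$. Between $B_j$ and $B_k$ it is therefore positive and comparable to $\Lambda^{-n\max\{j,k\}}$. So $W_\infty$ preserves positivity, and
\begin{equation*}
  W_\infty1_{B_k}\geq c\Lambda^{-na}1_{B_{k+a}},\qquad W_\infty1_{B_k}\geq c1_{B_{k-b}}.
\end{equation*}
Iterating these gives $\varrho(q)\geq c\Lambda^{-na/q'}$ and $\varrho(q)\geq c\Lambda^{-nb/q}$. The convexity follows by applying the Riesz--Thorin theorem to the powers of $W_\infty$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $z\sup_{0<t\leq\infty}\Norm{W_t}{\bddlin(L^p)}\leq\frac12$ for some $p\in(1,\infty)$. Then $q\in\Int$ if $z\varrho(q)<1$, and $q\notin\Int$ if $z\varrho(q)=1$.
\end{lemma}

\begin{proof}
Let $u_0:=(I-t^2\Delta)^{-1}(f+t\diverg g)$. Equation \eqref{eq:second} is equivalent to
\begin{equation*}
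  u=u_0-zt^2(I-t^2\Delta)^{-1}\partial_1J_1h,\qquad h=J_0\partial_1u.
\end{equation*}
Given the first of these equations, the second is equivalent to $(I-zW_t)h=J_0\partial_1u_0$. This has a unique solution in $L^p$, and $t\Norm{h}{p}\lesssim\Norm{f}{p}+\Norm{g}{p}$. By Mihlin's theorem, the hypotheses of Corollary~\ref{cor:Kato} hold, so $p\in\Int$.

Now regard $J_0$ and $J_1$ as reading from and writing to the component $F^1$, so that $A=I-zJ_1J_0$. Here $P=P_*=\operatorname{diag}(I,\nabla\Delta^{-1}\diverg)$, and
\begin{equation*}
  PAP+(I-P)=I-z(PJ_1)(J_0P),\qquad(J_0P)(PJ_1)=W_\infty.
\end{equation*}
For bounded operators, $I-ST$ is invertible if and only if $I-TS$ is, and then $(I-ST)^{-1}=I+S(I-TS)^{-1}T$. By \eqref{eq:Gid}, the operator $I-zW_\infty$ is thus invertible on $L^q$ for every $q\in\Int$, and on $L^p$ we have
\begin{equation*}
  G=P+zPJ_1\sum_{l=0}^\infty(zW_\infty)^lJ_0P.
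\end{equation*}
If $z\varrho(q)<1$, the series also converges in $\bddlin(L^q)$, and $q\in\Int$ by \eqref{eq:charI}. If $z\varrho(q)=1$, then $I-zW_\infty$ is not invertible on $L^q$, because the spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Proposition~V.4.1]{Schaefer}. Hence $q\notin\Int$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
First take $b=1$ and $a$ so large that $\mu(q)=1/q$ on $[p_0,p_1]$, and let $z:=1/\varrho(p_1)$. By Lemma~\ref{lem:shift},
\begin{equation*}
  z\sup_t\Norm{W_t}{\bddlin(L^{p_0})}\lesssim\Lambda^{-n(1/p_0-1/p_1)},
\end{equation*}
so the left side is at most $\frac12$ for large $\Lambda$. Then $z\varrho(p_0)\leq\frac12$ and $z\varrho(p_1)=1$, and by convexity $z\varrho(q)<1$ on $[p_0,p_1)$. Since $\Int$ is an interval, Lemma~\ref{lem:criterion} gives $\Int\cap[p_0,\infty)=[p_0,p_1)$.

Next take $a=1$ and $b$ so large that $\mu(q)=1/q'$ on $[p_0,p_1]$, and let $z:=1/\varrho(p_0)$. The same argument, with $p_0$ and $p_1$ interchanged, produces a second system with $\Int\cap(1,p_1]=(p_0,p_1]$.

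The direct sum of the two systems is again of the form \eqref{eq:divgrad}. It is bisectorial in $L^q$ exactly when both summands are, that is, for $q\in(p_0,p_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K.~F. Andersen and R.~T. John, Weighted inequalities for vector-valued maximal functions and singular integrals, \emph{Studia Math.} 69 (1980).

\bibitem{AAM} P.~Auscher, A.~Axelsson and A.~McIntosh, On a quadratic estimate related to the Kato conjecture and boundary value problems, \emph{Contemp. Math.} 505 (2010).

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, \emph{Ann. of Math.} 156 (2002).

\bibitem{AHLT} P.~Auscher, S.~Hofmann, J.~L. Lewis and Ph.~Tchamitchian, Extrapolation of Carleson measures and the analyticity of Kato's square-root operators, \emph{Acta Math.} 187 (2001).

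\bibitem{AS} P.~Auscher and S.~Stahlhut, Remarks on functional calculus for perturbed first order Dirac operators, \emph{Oper. Theory Adv. Appl.} 240 (2014); arXiv:1303.5047.

\bibitem{AKM} A.~Axelsson, S.~Keith and A.~McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, \emph{Invent. Math.} 163 (2006).

\bibitem{CDMY} M.~Cowling, I.~Doust, A.~McIntosh and A.~Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, \emph{J. Austral. Math. Soc. Ser. A} 60 (1996).

\bibitem{DR} J.~Duoandikoetxea and J.~L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, \emph{Invent. Math.} 84 (1986).

\bibitem{FMP} D.~Frey, A.~McIntosh and P.~Portal, Conical square function estimates and functional calculi for perturbed Hodge--Dirac operators in $L^p$, \emph{J. Anal. Math.} 134 (2018); arXiv:1407.4774.

\bibitem{GR} J.~Garc\'{\i}a-Cuerva and J.~L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

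\bibitem{GH} A.~Grau de la Herr\'an and S.~Hofmann, Generalized local $Tb$ theorems for square functions, and applications, arXiv:1212.5870.

\bibitem{HM} T.~Hyt\"onen and A.~McIntosh, Stability in $p$ of the $H^\infty$-calculus of first-order systems in $L^p$, arXiv:1003.5456 (2010).

\bibitem{HMP1} T.~Hyt\"onen, A.~McIntosh and P.~Portal, Kato's square root problem in Banach spaces, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{HMP2} T.~Hyt\"onen, A.~McIntosh and P.~Portal, Holomorphic functional calculus of Hodge--Dirac operators in $L^p$, \emph{J. Evol. Equ.} 11 (2011); arXiv:0907.2274.

\bibitem{KL} N.~J. Kalton and G.~Lancien, A solution to the problem of $L^p$-maximal regularity, \emph{Math. Z.} 235 (2000).

\bibitem{KMM} N.~Kalton, S.~Mayboroda and M.~Mitrea, Interpolation of Hardy--Sobolev--Besov--Triebel--Lizorkin spaces and applications to problems in partial differential equations, \emph{Contemp. Math.} 445 (2007).

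\bibitem{KW} N.~J. Kalton and L.~Weis, The $H^\infty$-calculus and sums of closed operators, \emph{Math. Ann.} 321 (2001).

\bibitem{Schaefer} H.~H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\bibitem{Sneiberg} I.~Ja. \v{S}ne\u{\i}berg, Spectral properties of linear operators in interpolation families of Banach spaces, \emph{Mat. Issled.} 9 (1974).

\end{thebibliography}

\end{document}
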